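\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\A}{\mathcal A}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[The least dimension for affine immersions]{The least dimension for affine immersions of smooth connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A15, 53B05, 53C42, 58C15}
\keywords{Affine immersions, Janet--Cartan theorem, underdetermined systems}

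\begin{document}

\begin{abstract}
We prove a smooth Janet--Cartan theorem for affine connections. For $n\ne3$, every smooth torsion-free connection in dimension $n$ is locally induced by an affine immersion into any prescribed torsion-free affine manifold of dimension $\lfloor n(n+2)/2\rfloor$. No target of smaller dimension has this property. For $n=3$ the least dimension is $7$ or $8$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the least dimension in which every smooth torsion-free affine manifold can be realized locally as an affine submanifold. Its starting point is the existence theorem of Piccione and Tausk \cite{PT}. That theorem produces a $G$-structure preserving affine immersion into an infinitesimally homogeneous target from a normal bundle, a normal connection, a second fundamental form and a Weingarten form, provided that these satisfy the equations of Gauss, Codazzi and Ricci and certain torsion equations. One is then left with the question of whether such data exist, and with a normal bundle of what rank.

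For Riemannian metrics this is the local isometric embedding problem. Janet \cite{Janet} and Cartan \cite{Cartan} solved it for real analytic metrics, in dimension $n(n+1)/2$. The smooth case is much more delicate: the same statement was recently shown to be false for $n=2$ \cite{OpenAI1} and true for $n=4$ (see \cite{Long}, and the references there for $n\ge5$). For connections there is an easy bound. A {\em free\/} map into affine space, i.e., one whose first and second partial derivatives are linearly independent, is an affine immersion for every torsion-free connection on its domain, with respect to a suitable normal bundle. Locally this requires dimension $n(n+3)/2$, which is the best bound for smooth connections that we know of; see \cite{Gromov} for free maps and \cite{NomizuSasaki,PawelReckziegel} for affine submanifolds. Below that dimension one has to solve a nonlinear system of partial differential equations. The real analytic problem was studied with Cartan's methods by Galvani \cite{Galvani} and, in the 1960s, by A.~K.~Rybnikov. As we recall it, Rybnikov's bound is essentially the number below. We have not been able to consult his papers, and we claim no novelty in the analytic category.

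Our main result, Theorem~\ref{thm:main}, says that for $n\ne3$ the answer in the smooth category is
\[N(n)=\Big\lfloor\frac{n(n+2)}2\Big\rfloor.\]
Every smooth torsion-free connection in dimension $n$ admits, near every point, an affine immersion into every torsion-free affine manifold of dimension at least $N(n)$. Nothing is assumed about either curvature tensor, and the target need not be homogeneous. Conversely, for each target of smaller dimension there is a connection on $\R^n$ such that no open subset can be immersed in it. Two questions are left open. The theorem is local, and we do not determine the least dimension for global immersions. For $n=3$ we only show that $N(3)=7$ is necessary and that $8$ is sufficient.

The proof does not invert the linearized equation. We first prove a general existence theorem (Theorem~\ref{thm:flexible}) for systems whose linearization has high frequency approximate solutions of arbitrary amplitude, and whose quadratic terms allow these waves to cancel any small error. Its hypothesis involves only finitely many covectors. The use of oscillations and smoothing goes back to Nash \cite{Nash1,Nash2}, and the absorption of lower order errors into the amplitudes is an idea of K\"all\'en \cite{Kallen}. Finite oscillatory expansions also appear in the recent constructions of smooth isometric immersions into $\R^4$ \cite{OpenAI2,Guimaraes}. It then remains to exhibit one affine immersion of flat $\R^n$ into $\R^{N(n)}$ that satisfies the hypothesis. We obtain it as a cubic polynomial map, built from a configuration of points on an intersection of $\lceil n/2\rceil$ quadrics.

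\section{Notations and terminology}

Smooth means of class $C^\infty$. Throughout, $n\ge2$ and
\[s=\tfrac12n(n+1),\qquad q=\lceil n/2\rceil,\]
so that $N(n)=n+s-q$.

\subsection*{Symmetric tensors}
We set $V=\R^n$, with canonical basis $e_1,\ldots,e_n$. An element $a$ of $S^2V$ is regarded as a symmetric bilinear form on $V^*$, and $a\xi=a(\xi,\cdot)\in V$ for $\xi\in V^*$. A symmetric bilinear map on $V$, such as a second derivative $\partial^2f$, is regarded as a linear map on $S^2V$. The symmetric product of $\xi,\eta\in V^*$ is the linear functional $\xi\eta:a\mapsto a(\xi,\eta)$.

\subsection*{Affine immersions}
Let $(M,\nabla)$ and $(\overline M,\overline\nabla)$ be manifolds with smooth torsion-free connections. The {\em Hessian\/} of a smooth map $f:M\to\overline M$ is the symmetric tensor
\[\Hess f(X,Y)=\overline\nabla_X\,\dd f(Y)-\dd f(\nabla_XY).\]
As in \cite{NomizuSasaki,PT}, an immersion $f$ is {\em affine\/} if $\Hess f$ takes values in a {\em normal bundle}, i.e., in a smooth subbundle $E$ with $f^*T\overline M=\dd f(TM)\oplus E$. An immersion together with a normal bundle induces a unique connection for which it is affine, and that connection is torsion-free. A composition of affine immersions is affine with respect to the sum of the normal bundles.

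\subsection*{Norms and smoothing}
We denote by $B_R$ the closed ball of radius $R$ about the origin of $V$, and by $\|\cdot\|_j$ the $C^j$-norm. We use three standard facts (see \cite[Appendix]{Hormander}), with constants that are uniform for $R$ in a compact interval of positive numbers. The first is the interpolation inequality
\begin{equation}\label{eq:interp}
\|g\|_j\le C_m\|g\|_0^{1-j/m}\|g\|_m^{j/m},\qquad0\le j\le m.
\end{equation}
The second is that, for $F$ smooth and $g$ with values in a fixed compact set,
\begin{equation}\label{eq:Moser}
\|F\circ g\|_m\le C_m(1+\|g\|_m).
\end{equation}
For the third, let $\psi$ be a smooth function supported in $B_1$, with integral $1$ and vanishing moments of orders $1,\ldots,m$. For $\lambda\ge1$, convolution with $\lambda^n\psi(\lambda\,\cdot)$ takes a function $g$ on $B_R$ to a function $g_\lambda$ on $B_{R-1/\lambda}$, and
\begin{equation}\label{eq:smoothing}
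\|g_\lambda\|_j\le C_{j,m}\lambda^j\|g\|_0\quad(j\ge0),\qquad
\|g-g_\lambda\|_0\le C_m\lambda^{-l}\|g\|_l\quad(l\le m).
\end{equation}

\section{Affine immersions as a differential system}

We begin with the count that explains the number $N(n)$.

\begin{prop}\label{thm:lower}
Let $(\overline M,\overline\nabla)$ be a torsion-free affine manifold of dimension less than $N(n)$. There is a torsion-free connection on $\R^n$, with polynomial Christoffel symbols, for which no nonempty open set admits an affine immersion into $\overline M$.
\end{prop}

\begin{proof}
We may assume that $\dim\overline M=n+p$ with $0\le p\le s-q-1$. Since $(n+1)(q+1)\ge\frac12(n+1)(n+2)>n+s$, we have
\begin{equation}\label{eq:count}
n+p+np<ns.
\end{equation}
An immersion with a normal bundle is a map into the Grassmann bundle of $p$-planes of $T\overline M$, which has dimension $n+p+np$. The $(k+2)$-jets of such maps, with variable source point $x$, form a manifold of dimension $n+(n+p+np)\binom{n+k+2}n$. Such a jet determines smoothly the Taylor polynomial of order $k$ at $x$ of the induced Christoffel symbols, which lies in a fixed vector space of dimension $ns\binom{n+k}n$. By \eqref{eq:count}, for large $k$ the polynomials obtained in this way form a set of measure zero. Any polynomial outside that set defines a connection as required.
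\end{proof}

We now write the problem in coordinates. Let $W$ be a real vector space, and choose charts identifying open subsets of $M$ and $\overline M$ with $V$ and $V\oplus W$. Let $\Gamma$ and $\overline\Gamma$ be the Christoffel symbols. For $\varepsilon\in\R$ and a map $f=(u,w)$ into $V\oplus W$, set
\[\Hess_\varepsilon f=\partial^2f-\varepsilon\,\dd f\circ\Gamma(\varepsilon x)+\varepsilon\,\overline\Gamma(\varepsilon f)(\dd f,\dd f).\]
For $\varepsilon\ne0$, the Hessian of the rescaled map $x\mapsto\varepsilon f(x/\varepsilon)$ at the point $\varepsilon x$ is $\varepsilon^{-1}\Hess_\varepsilon f(x)$. We look for the normal bundle as the graph of a field $T$ of linear maps $W\to V$, i.e., as the kernel of $\Pi=(\Id,-T):V\oplus W\to V$. The unknown is $z=(u,w,T)$ and the system is
\begin{equation}\label{eq:system}
\Phi_\varepsilon(z)=\Pi\circ\Hess_\varepsilon f=0.
\end{equation}
In particular $\Phi_0(z)=\partial^2u-T\circ\partial^2w$.

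\begin{rem}\label{thm:rescale}
If $\varepsilon\ne0$, $z$ solves \eqref{eq:system} and $\dd u-T\circ\dd w$ is invertible at $0$, then $x\mapsto\varepsilon f(x/\varepsilon)$ is an affine immersion near $0$. Indeed, the last condition says that $\dd f$ is injective with image complementary to $\ker\Pi$.
\end{rem}

\section{Flexible systems}

In this section $z$ is a map from an open subset of $V$ to $\R^I$, and
\[\Phi_\varepsilon(z)(x)=\Phi\big(\varepsilon,x,j^2z(x)\big)\in\R^J,\]
where $\Phi$ is an arbitrary smooth function of a real parameter, a point and a $2$-jet. We fix a smooth map $K:\R^I\to\Lin(\R^I,\R^I)$. By Taylor's formula,
\begin{equation}\label{eq:Taylor}
\Phi_\varepsilon\big(z+K(z)y\big)=\Phi_\varepsilon(z)+Ly+Q(y,y)+O\big(|j^2y|^3\big),
\end{equation}
where $L$ is linear and $Q$ is symmetric bilinear in $j^2y$, with coefficients that are smooth functions of $(\varepsilon,x,j^2z)$. Given nonnegative integers $d_1,\ldots,d_I$, we assign the {\em weight\/} $|\gamma|-d_\alpha$ to $\partial^\gamma y_\alpha$, and we add weights in products. We assume that all terms of $L$ have weight at most $0$, and we fix an integer $d\ge0$ such that all terms of $Q$ have weight at most $d$.

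Freeze the coefficients at a point $(\varepsilon,x,j^2z)$. For $\xi\in V^*$, the {\em symbol\/} $\sigma(\xi):\C^I\to\C^J$ is obtained from the terms of $L$ of weight $0$ by replacing $\partial^\gamma$ with $(\ii\xi)^\gamma$. Thus $\sigma(0)$ is real and involves only the components with $d_\alpha=0$. We call $\xi$ {\em noncharacteristic\/} if $\xi\ne0$ and $\sigma(\xi)$ is surjective. The noncharacteristic covectors form a Zariski open set, invariant under multiplication by nonzero real numbers. For $Y\in\C^I$, evaluate the terms of $Q(y,y)$ of weight $d$ on
\[y=Ye^{\ii\xi(x)}+\overline Ye^{-\ii\xi(x)}.\]
The constant term of the resulting trigonometric polynomial will be denoted by $v(\xi,Y)\in\R^J$.

\begin{defin}
The point $(\varepsilon,x,j^2z)$ is {\em flexible\/} if there are noncharacteristic covectors $\xi_1,\ldots,\xi_k$ and vectors $Y_j\in\ker\sigma(\xi_j)$ such that the linear map
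\begin{equation}\label{eq:Lambda}
\R^k\times\R^I\ni(t,X)\longmapsto\sum_jt_j\,v(\xi_j,Y_j)+\sigma(0)X\in\R^J
\end{equation}
is surjective and vanishes at some $(t,X)$ with all $t_j>0$.
\end{defin}

\begin{example}\label{exa:weights}
For the system \eqref{eq:system}, write $y=(U,\nu,H)$ and set $K(z)y=(U+T\nu,\nu,H)$. Take $d_\alpha=2,1,0$ for the components of $U$, $\nu$, $H$, respectively. The increment $\dot f=(U+T\nu,\nu)$ of $f$ and its first derivatives have weight at most $0$. So does
\[\Pi\circ\partial^2\dot f=\partial^2U+2\,\dd T\,\dd\nu+(\partial^2T)\nu,\]
where the middle product is symmetrized. It follows that $L$ has weight at most $0$ and $Q$ has weight at most $d=1$, for all $\varepsilon$. The part of $Q(y,y)$ of weight $1$ is $-H\circ\partial^2\nu$, so that
\begin{equation}\label{eq:v}
v\big(\xi,(U,\nu,H)\big)=2\,\xi^2\otimes\operatorname{Re}H(\bar\nu).
\end{equation}
\end{example}

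\begin{teo}\label{thm:flexible}
Let $z_0$ be a smooth solution of $\Phi_0(z_0)=0$ near the origin, and assume that $\big(0,0,j^2z_0(0)\big)$ is flexible. Then there is $\rho>0$ such that, for all sufficiently small $|\varepsilon|$, the system $\Phi_\varepsilon(z)=0$ has a smooth solution on $B_\rho$. The solutions can be chosen to tend to $z_0$ in $C^2$ as $\varepsilon\to0$.
\end{teo}

\begin{proof}
We first fix some data. The kernel of $\sigma(\xi)$ varies continuously where $\sigma(\xi)$ is surjective, and the conditions on \eqref{eq:Lambda} are open. After a small change of the pairs $(\xi_j,Y_j)$ we may thus assume that all elements of
\[\Xi=\{\pm\xi_j\}\cup\{\pm2\xi_j\}\cup\{\pm\xi_j\pm\xi_l:j\ne l\}\]
are noncharacteristic. On a small closed ball $\Omega$ about $\big(0,0,j^2z_0(0)\big)$ we choose smooth right inverses $G_\xi$ of $\sigma(\xi)$, for $\xi\in\Xi$, and we extend each $Y_j$ to a smooth section of $\ker\sigma(\xi_j)$. Set $v_j=v(\xi_j,Y_j)$. Using a smooth right inverse of \eqref{eq:Lambda}, shrinking $\Omega$ and setting $a_j=\sqrt{t_j}$, we obtain $c>0$ and a smooth map $\Psi=(a,X)$ on $\Omega\times\{b\in\R^J:|b|\le c\}$ such that
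\begin{equation}\label{eq:Psi}
\sum_ja_j^2v_j+\sigma(0)X=b,\qquad X_\alpha=0\ \text{ if }d_\alpha>0.
\end{equation}
Let $\Omega'$ be the ball concentric with $\Omega$ of half the radius. Choose $\rho$ so that $\big(\varepsilon,x,j^2z_0(x)\big)$ is interior to $\Omega'$ whenever $|\varepsilon|,|x|\le2\rho$.

We will iterate Lemma~\ref{thm:step} below. We may assume that the numbers $\delta(m)$ in its statement are so small that the constant in \eqref{eq:interp} satisfies $C_m\le\delta(m)^{-1/6}$. Set $m_0=5502$, take $\delta_0\le\delta(m_0)$ and define
\[\delta_{l+1}=\delta_l^{5/4},\qquad
m_{l+1}=\begin{cases}m_l+1&\text{if }\delta_{l+1}\le\delta(m_l+1),\\m_l&\text{otherwise.}\end{cases}\]
Then $\delta_l\le\delta(m_l)$, $m_l\le m_0+l$ and $m_l\to\infty$. The sums
\[\sum_l\delta_l^{1/3}\qquad\text{and}\qquad\sum_l\delta_l^{50/(m_l-2)}\le\sum_l\delta_0^{\,50(5/4)^l/(5500+l)}\]
tend to zero with $\delta_0$. For small $\delta_0$ we have $\|z_0\|_{m_0}\le\delta_0^{-48}$ on $B_{2\rho}$, and then $\|\Phi_\varepsilon(z_0)\|_0\le\delta_0$ for small $|\varepsilon|$. The lemma yields successively smooth maps $z_l$ with
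\[\|\Phi_\varepsilon(z_l)\|_0\le\delta_l,\qquad\|z_l\|_{m_l}\le\delta_l^{-48},\qquad\|z_{l+1}-z_l\|_2\le\delta_l^{1/3}.\]
The smallness of the two sums keeps their $2$-jets in $\Omega'$ and the radii of their domains larger than $\rho$. Since $\|z_{l+1}-z_l\|_{m_l}\le2\delta_l^{-60}$, inequality \eqref{eq:interp} gives
\[\|z_{l+1}-z_l\|_j\le2\,\delta_l^{\,1/6-61j/m_l},\qquad j\le m_l.\]
For each fixed $j$ this is summable in $l$. Hence $z_l$ converges on $B_\rho$, with all derivatives, to a solution $z$, and $\|z-z_0\|_2\le\sum_l\delta_l^{1/3}$.
\end{proof}

\begin{lem}\label{thm:step}
With the data fixed above, for each integer $m\ge5502$ there is $\delta(m)\in\left]0,1\right[$ with the following property. Let $0<\delta\le\delta(m)$ and $\rho\le R\le2\rho$. Let $z$ be smooth on $B_R$, with $(\varepsilon,x,j^2z)\in\Omega'$ everywhere and
\[\|\Phi_\varepsilon(z)\|_0\le\delta,\qquad\|z\|_m\le\delta^{-48}.\]
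Then there is a smooth map $z'$ on the ball of radius $R-\delta^{50/(m-2)}$ with
\[\|z'-z\|_2\le\delta^{1/3},\qquad\|\Phi_\varepsilon(z')\|_0\le\delta^{5/4},\qquad\|z'\|_{m+1}\le\delta^{-60}.\]
\end{lem}

\begin{proof}
Constants may depend on $m$ and on the fixed data, but not on $\delta$, $\varepsilon$, $R$ or $z$. Set
\[\lambda=\delta^{-50/(m-2)},\qquad\mu=\delta^{-55/(m-2)},\qquad h=\lambda/\mu.\]
Then $\lambda\le\mu\le\delta^{-1/100}$, $\lambda^{-1}\le h\le1$ and $h^m\le\delta^5$, and $h\to0$ as $\delta\to0$.

{\em Smoothing.} We say that a function $g$ on $B_{R-1/\lambda}$ has {\em size\/} $t$ if $\|g\|_j\le C_jt\lambda^j$ for all $j\ge0$. Sizes multiply under products, and a fixed smooth function of maps of size $1$ has size $1$. By \eqref{eq:smoothing}, $j^2z_\lambda$ has size $1$ and $\Theta=\big(\Phi_\varepsilon(z)\big)_\lambda$ has size $\delta$. As $\lambda^{2-m}=\delta^{50}$, inequalities \eqref{eq:Moser} and \eqref{eq:smoothing} give $\|\Phi_\varepsilon(z)-\Theta\|_0\le C\delta^2$ and
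\begin{equation}\label{eq:smoothed}
\|z-z_\lambda\|_2\le C\delta^2,\qquad\|\Phi_\varepsilon(z_\lambda)-\Theta\|_0\le C\delta^2.
\end{equation}
For small $\delta$ the points $(\varepsilon,x,j^2z_\lambda)$ lie in $\Omega$. From now on all coefficients, as well as $G_\xi$, $Y_j$, $v_j$ and $\Psi$, are evaluated at these points.

{\em Waves.} For $\xi\in\Xi$ and a $\C^I$-valued function $F$, let $[F]_\xi$ be the function with components $\mu^{-d_\alpha}e^{\ii\mu\xi(x)}F_\alpha$. The assumption on weights gives
\[L[F]_\xi=e^{\ii\mu\xi(x)}\big(\sigma(\xi)+R_\xi\big)F,\]
where $R_\xi$ is a linear differential operator that takes size $t$ to size $ht$. Set $\mathcal G_\xi=G_\xi\sum_{l<m}(-R_\xi G_\xi)^l$. This operator preserves sizes, and
\begin{equation}\label{eq:parametrix}
\big(\sigma(\xi)+R_\xi\big)\mathcal G_\xi=\Id-(-R_\xi G_\xi)^m.
\end{equation}
Let $a=(a_1,\ldots,a_k)$ be real functions of size $1$, to be chosen, and set
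\[F_j=a_jY_j-\mathcal G_{\xi_j}R_{\xi_j}(a_jY_j),\qquad
y_1=(\delta\lambda\mu^{-d})^{1/2}\sum_j2\operatorname{Re}\,[F_j]_{\xi_j}.\]
Then $F_j-a_jY_j$ has size $h$. By \eqref{eq:parametrix} and $\sigma(\xi_j)Y_j=0$, we have $\|Ly_1\|_0\le Ch^m$. Since $Q$ has weight at most $d$,
\begin{equation}\label{eq:Q}
Q(y_1,y_1)=\delta\lambda\Big(\sum_ja_j^2v_j+S(a,a)+\sum_{\xi\in\Xi}e^{\ii\mu\xi(x)}P_\xi\Big).
\end{equation}
Here the functions $P_\xi$ have size $1$, the last sum is real, and $S$ is a real bilinear differential operator that takes sizes $t$, $t'$ to size $htt'$.

{\em Choice of the amplitudes.} Define
\[(a^0,X^0)=\Psi(0),\qquad(a^{l+1},X^{l+1})=\Psi\Big(-\frac{\Theta}{\delta\lambda}-S(a^l,a^l)\Big),\quad0\le l<m.\]
By induction the arguments of $\Psi$ have size $h$. They therefore lie in its domain for small $\delta$, and $a^l$, $X^l$ have size $1$. Moreover $a^1-a^0$ has size $h$. By the bilinearity of $S$ and the mean value formula for $\Psi$, it follows that $a^{l+1}-a^l$ has size $h^{l+1}$. We take $(a,X)=(a^m,X^m)$. By \eqref{eq:Psi},
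\begin{equation}\label{eq:mean}
\frac{\Theta}{\delta\lambda}+\sum_ja_j^2v_j+S(a,a)+\sigma(0)X=S(a^m,a^m)-S(a^{m-1},a^{m-1}),
\end{equation}
which has size $h^m$.

{\em The new map.} Set
\[y_2=\delta\lambda\Big(X-\operatorname{Re}\sum_{\xi\in\Xi}[\mathcal G_\xi P_\xi]_\xi\Big),\qquad z'=z_\lambda+K(z_\lambda)(y_1+y_2).\]
The operator $L$ does not differentiate components with $d_\alpha=0$, so $LX=\sigma(0)X$. Thus \eqref{eq:parametrix}, \eqref{eq:Q} and \eqref{eq:mean} give
\[\|\Theta+L(y_1+y_2)+Q(y_1,y_1)\|_0\le Ch^m\le C\delta^5.\]
We also have $\|y_1\|_j\le C_j(\delta\lambda)^{1/2}\mu^j$ and $\|y_2\|_j\le C_j\delta\lambda\mu^j$. Combining these bounds with \eqref{eq:Taylor} and \eqref{eq:smoothed}, we obtain
\begin{align*}
\|z'-z\|_2&\le C\delta^2+C(\delta\lambda)^{1/2}\mu^2\le C\delta^{2/5},\\
\|\Phi_\varepsilon(z')\|_0&\le C\delta^2+C(\delta\lambda)^{3/2}\mu^6\le C\delta^{7/5},\\
\|z'\|_{m+1}&\le C\mu^{m+1}\le C\delta^{-56}.
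\end{align*}
The conclusion follows if $\delta(m)$ is small enough.
\end{proof}

\section{A flexible immersion of flat space}

In this section $n\ge4$, $r=q-1$ and $p=s-q$. We have $2\le q\le n-2$. The number $p-nr$ equals $n$ for even $n$ and $\frac12(n-1)$ for odd $n$, so that
\begin{equation}\label{eq:room}
nr+2\le p.
\end{equation}
Given a $q$-dimensional subspace $\A$ of $S^2V$, let $\pi:S^2V\to W=S^2V/\A$ be the quotient map. We identify $W^*$ with the annihilator of $\A$, and we set
\[Z=\big\{\ell\in V^*:a(\ell,\ell)=0\text{ for all }a\in\A\big\}=\big\{\ell\in V^*:\ell^2\in W^*\big\}.\]
A point $\ell\in Z$ is {\em regular\/} if $\A\ni a\mapsto a\ell$ is injective. Near such a point $Z$ is an analytic submanifold, with $T_\ell Z=\{\xi:\xi\ell\in W^*\}$. For $\xi\in V^*$ we write $\A_\xi=\{a\in\A:a(\xi,\xi)=0\}$.

\begin{lem}\label{thm:quadrics}
One can choose $\A$ and a connected open subset $Z_0$ of $Z$, consisting of regular points, such that:
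\begin{itemize}
\item[(a)] $Z_0$ spans $V^*$, and the squares of its elements span $W^*$;
\item[(b)] for some $\ell\in Z_0$ and $\xi\in T_\ell Z$, the map $\A\ni a\mapsto a\xi$ is injective, $\dim\A_\xi=r$, and $\A_\xi\ell\not\subset\A_\xi\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t_0,\ldots,t_{n-1}$ be linear coordinates on $V^*$, and consider the quadratic forms
\[t_0t_2-t_1^2,\qquad t_0t_3-t_1t_2,\qquad t_0t_{k+1}\quad(3\le k\le q).\]
Take $\ell=(1,0,\ldots,0)$ and $\xi=(1,1,0,\ldots,0)$. The forms vanish at $\ell$, with differentials $t_2,\ldots,t_{q+1}$. Hence $\ell$ is regular and $\xi\in T_\ell Z$. Their differentials at $\xi$ are $t_2-2t_1$, $t_3-t_2$, $t_4,\ldots,t_{q+1}$, which are independent, and only the first form is nonzero at $\xi$. Since $t_3$ is not in the span of $t_3-t_2,t_4,\ldots,t_{q+1}$, condition (b) holds. By the implicit function theorem it persists, with nearby $\ell$ and $\xi$, under small changes of the forms.

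By Bertini's theorem, after such a real change the forms define a smooth complete intersection in complex projective $(n-1)$-space. Its dimension $n-1-q$ is positive, so it is irreducible, and its homogeneous ideal is generated by the $q$ forms \cite[Exercise II.8.4]{Hartshorne}. A small connected neighborhood $Z_0$ of $\ell$ in $Z$ has real dimension $n-q$, and is therefore Zariski dense in the cone over this variety. So no nonzero linear form vanishes on $Z_0$, and the quadratic forms that vanish on it are those of $\A$. This is (a).
\end{proof}

Fix such $\A$ and $Z_0$, and a basis $a_1,\ldots,a_q$ of $\A$. For $\xi,\eta_1,\ldots,\eta_r\in V^*$ set
\[D(\xi;\eta_1,\ldots,\eta_r)=\det\big(a_k(\xi,\eta_i)\big)_{1\le k\le q,\ 0\le i\le r},\qquad\text{where }\eta_0=\xi.\]

\begin{lem}\label{thm:points}
There are points $\ell_0$ and $\ell_{mi}$ of $Z_0$, for $1\le m\le n$ and $1\le i\le r$, and covectors $\xi_m\in T_{\ell_{m1}}Z$, such that for every $m$:
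\begin{itemize}
\item[(a)] the squares of the $nr+1$ points and the product $\xi_m\ell_{m1}$ are linearly independent;
\item[(b)] $D(\xi_m;\ell_0,\ell_{m2},\ldots,\ell_{mr})\ne0$, and $D(\xi_m;\ell_{m'1},\ldots,\ell_{m'r})\ne0$ for all $m'\ne m$;
\item[(c)] if $a,b\in\A$ satisfy $a\xi_m=b\ell_{m1}$, $b(\xi_m,\xi_m)=0$ and $b(\xi_m,\ell_{mi})=0$ for $2\le i\le r$, then $a=b=0$.
\end{itemize}
\end{lem}

\begin{proof}
The possible choices form the connected analytic manifold $(TZ_0)^n\times Z_0^{n(r-1)+1}$. Each condition says that some matrix, depending analytically on the choice, has independent columns. It thus holds on a dense open set if it holds anywhere. By symmetry it suffices to treat $m=1$.

Take for $(\ell_{11},\xi_1)$ the pair $(\ell,\xi)$ of Lemma~\ref{thm:quadrics}. As $\xi\notin Z$, the products $\ell^2$ and $\xi\ell$ are independent. Consider
\[F=\A_\xi\xi,\qquad F'=\big\{b\xi:b\in\A_\xi,\ b\ell\in F\big\},\]
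so that $\dim F=r$ and $\dim F'\le r-1$. We have $D(\xi;\eta_1,\ldots,\eta_r)\ne0$ exactly when $\eta_1,\ldots,\eta_r$ restrict to a basis of $F^*$. Also, $a\xi=b\ell$ implies $a(\xi,\xi)=b(\ell,\xi)=0$, and hence $b\ell\in F$. Therefore (c) holds if $\ell_{12},\ldots,\ell_{1r}$ have no common nonzero root in $F'$.

Now choose the remaining points one at a time. By Lemma~\ref{thm:quadrics}(a), the points of $Z_0$ that lie in a given proper subspace of $V^*$, or whose square lies in a given proper subspace of $W^*$, form a closed nowhere dense set. By \eqref{eq:room}, we can keep each new square independent of $\xi\ell$ and of the previous squares. At the same time we can require each new point to lower the dimension of the common kernel, in $F$ or in $F'$, of the list to which it belongs, until that kernel is zero. This gives (a), (b) and (c).
\end{proof}

\begin{prop}\label{thm:model}
For $W=S^2V/\A$, the system $\Phi_0(z)=0$ of \eqref{eq:system} has a polynomial solution $z_0=(u,w,T)$ with $\dd u(0)=\Id$ and $T(0)=0$, such that $\big(0,0,j^2z_0(0)\big)$ is flexible for the weights of Example~\ref{exa:weights}.
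\end{prop}

\begin{proof}
For $\nu\in W$ set $\nu_0=\ell_0^2(\nu)$ and $\nu_{mi}=\ell_{mi}^2(\nu)$. By Lemma~\ref{thm:points}(a) these $nr+1$ numbers can be prescribed arbitrarily. For the same reason there is $\kappa\in W$ for which they all vanish, while
\begin{equation}\label{eq:kappa}
(\xi_m\ell_{m1})(\kappa)\ne0,\qquad m=1,\ldots,n.
\end{equation}
Indeed, each of these $n$ conditions excludes a proper subspace of the annihilator of the squares.

Writing an upper index $m$ for the component along $e_m$, define
\begin{gather*}
w(x)=\tfrac12\pi(x\otimes x),\qquad u^m(x)=x^m+\tfrac16\ell_0(x)^3+\tfrac16\sum_i\ell_{mi}(x)^3,\\
T^m(x)\nu=\ell_0(x)\nu_0+\sum_i\ell_{mi}(x)\nu_{mi}.
\end{gather*}
Then $\partial^2w=\pi$ and $\partial^2u=T\circ\pi$, so $\Phi_0(z_0)=0$. By Example~\ref{exa:weights}, the $m$-th component of $\sigma(\xi)(-U,-\ii\nu,H)$ is
\begin{equation}\label{eq:symbol}
\xi\eta^m-H^m\circ\pi,\qquad\text{where}\quad\eta^m=U^m\xi+2\nu_0\ell_0+2\sum_i\nu_{mi}\ell_{mi}.
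\end{equation}
Thus $\sigma(\xi)$ is surjective if and only if the restrictions to $\A$ of $\xi\eta^1,\ldots,\xi\eta^n$ can be prescribed arbitrarily. This is so for $\xi=\xi_m$, by Lemma~\ref{thm:points}(b). One first uses $U^m,\nu_0,\nu_{m2},\ldots,\nu_{mr}$ for the $m$-th component, and then $U^{m'},\nu_{m'1},\ldots,\nu_{m'r}$ for each of the others. Hence all covectors near $\xi_m$ are noncharacteristic.

Let $\xi$ be noncharacteristic, and let $(U,\nu,H)$ be a real triple for which \eqref{eq:symbol} vanishes for all $m$. Both vectors $Y^\pm=(-U,-\ii\nu\pm\kappa,H)$ lie in $\ker\sigma(\xi)$, and \eqref{eq:v} gives
\begin{equation}\label{eq:pm}
v(\xi,Y^\pm)=\pm2\,\xi^2\otimes H(\kappa).
\end{equation}
It suffices to show that the tensors \eqref{eq:pm}, together with the image $W^*\otimes V$ of $\sigma(0)$, span $\Lin(S^2V,V)$. One then selects finitely many of them, each with both signs, and takes $t_j=1$ and $X=0$ in \eqref{eq:Lambda}.

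A linear functional that vanishes on $W^*\otimes V$ is given by an $n$-tuple $(a^1,\ldots,a^n)$ of elements of $\A$. Suppose that it also vanishes on all tensors \eqref{eq:pm}. Fix $m$ and consider
\[\Delta(\xi)=D(\xi;\ell_{m1},\ldots,\ell_{mr}).\]
At $\xi=\xi_m$ the column corresponding to $\ell_{m1}$ is zero, because $\xi_m\in T_{\ell_{m1}}Z$. The other $r$ columns are independent, by Lemma~\ref{thm:points}(b). Expanding along the zero column, we get
\[\Delta(\xi_m)=0,\qquad\dd\Delta(\xi_m)=b\ell_{m1},\]
where $b\in\A$ is nonzero and satisfies $b(\xi_m,\xi_m)=0$ and $b(\xi_m,\ell_{mi})=0$ for $i\ge2$. As $\ell_{m1}$ is regular, $b\ell_{m1}\ne0$. The equation $\Delta=0$ therefore defines a smooth hypersurface $\Sigma$ near $\xi_m$.

For $\xi\in\Sigma$, the column corresponding to $\ell_{m1}$ is a unique linear combination of the others, with coefficients that tend to zero as $\xi\to\xi_m$. This provides a covector
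\[\eta\in\ell_{m1}+\operatorname{span}(\xi,\ell_{m2},\ldots,\ell_{mr})\]
with $\xi\eta\in W^*$ and $\eta\to\ell_{m1}$ as $\xi\to\xi_m$. Taking $\nu_0=0$, we can arrange in \eqref{eq:symbol} that $\eta^m=\eta$ and $\eta^{m'}=0$ for $m'\ne m$. So $H=\xi\eta\otimes e_m$ may be used in \eqref{eq:pm}, and we conclude that
\[a^m(\xi,\xi)\cdot(\xi\eta)(\kappa)=0.\]
By \eqref{eq:kappa} the second factor is nonzero near $\xi_m$. Hence the quadratic form $a^m$ vanishes on $\Sigma$ near $\xi_m$, and its differential at $\xi_m$ is a multiple of $\dd\Delta(\xi_m)$. In other words, $a^m\xi_m=tb\ell_{m1}$ for some $t\in\R$. Lemma~\ref{thm:points}(c), applied to $a^m$ and $tb$, gives $a^m=0$. Since $m$ was arbitrary, the functional is zero.
\end{proof}

\section{Existence of affine immersions in the least dimension}

\begin{teo}\label{thm:main}
Let $n\ge2$, $n\ne3$, and let $(\overline M,\overline\nabla)$ be a manifold with a smooth torsion-free connection. The following conditions are equivalent:
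\begin{itemize}
\item[(a)] for every $n$-dimensional manifold $M$ with a smooth torsion-free connection $\nabla$, every point of $M$ has a neighborhood that admits a smooth affine immersion into $(\overline M,\overline\nabla)$;
\item[(b)] $\dim\overline M\ge\lfloor n(n+2)/2\rfloor$.
\end{itemize}
For $n=3$, condition {\rm(a)} holds if $\dim\overline M\ge8$ and fails if $\dim\overline M\le6$.
\end{teo}

\begin{proof}
The negative statements are Proposition~\ref{thm:lower}. For the positive ones we may assume that $\overline M$ has exactly the stated dimension. Otherwise, replace it with a small submanifold of that dimension, endowed with the connection induced by some normal bundle. We use charts as in \eqref{eq:system}, with the given point of $M$ at the origin.

Let $n\ge4$. The space $W$ of Proposition~\ref{thm:model} has dimension $s-q=N(n)-n$. By that proposition and Theorem~\ref{thm:flexible}, for small $\varepsilon>0$ the system \eqref{eq:system} has a smooth solution that is $C^2$-close to $z_0$. For this solution $\dd u-T\circ\dd w$ is close to the identity at $0$, and Remark~\ref{thm:rescale} gives the immersion.

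Let $n=2$ or $n=3$. The dimensions to be reached, $4$ and $8$, are both equal to $n+s-1$. Let $f_0(x)=\big(x,w(x)\big)$, where the components of $w$ form a basis of the harmonic quadratic forms. For small $\varepsilon>0$, the implicit function theorem in $C^{2,1/2}(B_1)$ gives a solution $f$, close to $f_0$, of the semilinear Dirichlet problem
\[\sum_i\Hess_\varepsilon f(e_i,e_i)=0,\qquad f=f_0\ \text{ on }\partial B_1.\]
It is smooth by elliptic regularity. The linear map $\Hess_\varepsilon f(x):S^2V\to V\oplus W$ has a nonzero kernel. It is also close to $\partial^2f_0$, whose image is $W$. It therefore has constant rank $s-1$, and near the origin its image is a smooth subbundle complementary to the image of $\dd f$. Thus $x\mapsto\varepsilon f(x/\varepsilon)$ is an affine immersion near $0$.
\end{proof}

In the setting of \cite{PT}, the theorem determines when the hypotheses of the existence theorem for $G$-structure preserving immersions can always be met.

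\begin{cor}
Let $n\ne3$, and let $(\overline M,\overline\nabla,\overline P)$ be a torsion-free infinitesimally homogeneous affine manifold with $G$-structure, of dimension $n+k$. Consider the Gauss, Codazzi, Ricci, torsion and inner torsion equations of \cite[Section~7]{PT}, for a normal bundle of rank $k$. They have a smooth solution near every point of every smooth torsion-free affine $n$-manifold if and only if $k\ge\lfloor n^2/2\rfloor$.
\end{cor}

\begin{proof}
A solution gives a local affine immersion, by the main theorem of \cite{PT}. Conversely, the invariants of an affine immersion, together with the pull-back of $\overline P$, solve the equations. Now apply Theorem~\ref{thm:main}, noting that $N(n)-n=\lfloor n^2/2\rfloor$.
\end{proof}

\begin{example}
Every smooth torsion-free connection in dimension $4$, $5$ or $6$ is locally induced from $\R^{12}$, $\R^{17}$ or $\R^{24}$, respectively, and these dimensions cannot be lowered. Free maps require dimensions $14$, $20$ and $27$. The optimal dimensions are the same if the flat target is replaced with a semi-Riemannian space form, a product of space forms, or a Lie group with a left invariant metric, each with its Levi-Civita connection.
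\end{example}

\begin{rem}
For $n=3$ and $\dim\overline M=7$, the system \eqref{eq:system} has $19$ unknowns and $18$ equations. At a noncharacteristic covector, $\ker\sigma(\xi)$ is a complex line spanned by a vector $(-U,-\ii\nu,H)$ with $U$, $\nu$, $H$ real, and \eqref{eq:v} vanishes on that line. So no point is flexible in our sense, and this case needs a different argument.
\end{rem}

\end{document}
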